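# Junior elements and crepant divisors: a proof by one Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite subgroup $G\subset \mathrm{SL}(n,\mathbb C)$, Ito and Reid proved that the crepant divisors of $X=\mathbb C^n/G$ are indexed by the junior conjugacy classes of $G$. We give a short proof. A junior element $g$ defines an explicit map $\mathbb C^n\to X$ with constant Jacobian. This map lifts to a local coordinate chart on any resolution, and so exhibits a crepant divisor. The same Jacobian formula shows that every crepant divisor has such a chart. No ramification theory, weighted blowups or toric geometry are needed.

**Contents**

1. Statement of the results
2. Proofs
3. Examples
4. Discussion

References

## 1. Statement of the results

Fix a finite subgroup $G\subset\mathrm{SL}(n,\mathbb C)$, with quotient map $\pi\colon\mathbb C^n\to X=\mathbb C^n/G$. An element $g\ne1$ has determinant 1, so its fixed space $\operatorname{Fix}g$ has codimension at least 2. The invariant form $dx_1\wedge\dots\wedge dx_n$ therefore descends to a generator $\omega$ of the canonical sheaf of $X$. Constant multiples of $\omega$ serve equally well.

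A *model* is a birational morphism $f\colon Y\to X$ with $Y$ normal. It is a *resolution* if $Y$ is nonsingular and $f$ is proper. A prime divisor $E\subset Y$ has a valuation $v_E$ on $\mathbb C(X)$ and a *discrepancy* $a_E=\operatorname{ord}_E f^*\omega$. We call $E$, or $v_E$, *crepant* if $a_E=0$ and $E$ is exceptional, that is, $\operatorname{codim}f(E)\ge2$.

**Definition 1.1.** For $g\in G$, choose eigencoordinates $x_1,\dots,x_n$ in which
$$g=\operatorname{diag}(e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_n}),\qquad 0\le\alpha_j<1.$$
The *age* of $g$ is the integer $\sum\alpha_j$. It is positive for $g\neq1$, and $g$ is *junior* if it equals 1.

Let $F=\sum c_kx^k$ be a nonzero $G$-invariant polynomial. Each monomial of $F$ is $g$-invariant, so its weight $\alpha\cdot k=\sum\alpha_jk_j$ is an integer. We set
$$v_g(F)=\min\{\alpha\cdot k\mid c_k\ne0\},$$
and extend to $\mathbb C(X)$ by $v_g(F/F')=v_g(F)-v_g(F')$.

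The following is the main theorem of [Ito–Reid] (Theorem 1.4, as explained in 2.3 there).

**Theorem 1.2.** *The map $g\mapsto v_g$ induces a bijection from the junior conjugacy classes of $G$ to the crepant valuations of $X$.*

*On any resolution $f\colon Y\to X$, each of these valuations belongs to a unique prime divisor $E_g$, and the $E_g$ are all the crepant divisors of $Y$. Moreover, $f(E_g)=\pi(\operatorname{Fix}g)$, and the monodromy of $\pi$ around $E_g$ is the class of $g$.*

The bijection is canonical in the sense of Ito and Reid. They replace $G$ by $\Gamma=\operatorname{Hom}(\mu_R,G)$, where $R$ is a multiple of the exponent of $G$. If $\gamma\in\Gamma$ corresponds to $g=\gamma(e^{2\pi i/R})$, then $\gamma(\varepsilon)=\operatorname{diag}(\varepsilon^{R\alpha_1},\dots,\varepsilon^{R\alpha_n})$ for all $\varepsilon\in\mu_R$. Thus the $\alpha_j$, the age and $v_g$ are determined by $\gamma$, with no choice of root of unity.

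For completeness we also derive the cohomological consequences ([Ito–Reid], 1.5–1.6), for which no novelty is claimed. A *minimal model* is a projective model with $K_Y=f^*K_X$ and $\mathbb Q$-factorial terminal singularities.

**Corollary 1.3.** *On a minimal model $Y$, the exceptional prime divisors correspond one-to-one with the junior classes, and form a basis of $H^2(Y,\mathbb Q)$. If $n=3$, the compact ones are the $E_{g^{-1}}$ with $\operatorname{age}g=2$. They form a basis of $H_4(Y,\mathbb Q)$, so the dual basis of $H^4(Y,\mathbb Q)$ is indexed by the classes of age 2.*

### 1.4. Sources

Several ingredients are borrowed.

- The valuations $v_g$ are those of [Ito–Reid].
- Reading the conjugacy class from a small loop around the divisor is due to [Brylinski], following Mumford; see also [Reid], §2.
- The substitution $x_j=t^{\alpha_j}y_j$ is used for arcs in [Denef–Loeser], §2.
- Bounding a discrepancy from below by differentiating eigencoordinates is familiar from the Reid–Tai criterion; see [Kollár], Theorem 3.21, and [Kaledin], §2.1.

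The step for which I know no earlier source is 2.4, where a constant Jacobian produces the divisor together with its discrepancy and its conjugacy class. The earlier proofs are compared with this one in 4.1.

## 2. Proofs

### 2.1. The Jacobian

The proof uses the following identity twice, once in each direction. If
$$x_1=t^{\beta_1}\qquad\text{and}\qquad x_j=t^{\beta_j}y_j\quad\text{for }j\ge2,$$
then
$$dx_1\wedge\dots\wedge dx_n=\beta_1\,t^{\beta_1+\dots+\beta_n-1}\,dt\wedge dy_2\wedge\dots\wedge dy_n.\tag{1}$$
Indeed, $dx_1$ is a multiple of $dt$, so it kills the $dt$ terms in the other factors.

From now on, the eigencoordinates of any $g\ne1$ are numbered so that $\alpha_1>0$.

### 2.2. Monodromy

Let $X^\circ\subset X$ be the image of the points with trivial stabiliser. Over $X^\circ$, the map $\pi$ is a covering space with group $G$.

Let $E$ be a prime divisor on a model $f\colon Y\to X$. A general point $P\in E$ has a polydisc neighbourhood $U\subset Y$ in which $E$ is a coordinate hyperplane $t=0$, and $f(U\setminus E)\subset X^\circ$. So $f$ lifts to a multivalued holomorphic map
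$$x=(x_1,\dots,x_n)\colon U\setminus E\to\mathbb C^n,\qquad \pi\circ x=f.$$
Since $\pi$ is proper, $x$ is bounded after shrinking $U$.

Going once anticlockwise around $E$ takes $x$ to $gx$ for some $g\in G$. The other lifts $hx$ give the conjugates $hgh^{-1}$. This conjugacy class is locally constant as $P$ varies in a dense Zariski open subset of $E$, and such a subset is connected. So the class depends only on $E$. We call it the *monodromy* of $E$.

### 2.3. From a divisor to a junior element

**Lemma.** *Let $E$ be a prime divisor on a model, and $g$ any element of its monodromy class. Then $a_E\ge0$. If $E$ is crepant, then $g$ is junior and $v_E=v_g$, for any choice of eigencoordinates.*

*Proof.* Choose the lift $x$ with monodromy $g$.

If $g=1$, then $x$ is single-valued and bounded, so it is holomorphic on $U$. Hence $f^*\omega=dx_1\wedge\dots\wedge dx_n$ has no pole. If $a_E=0$, then $x$ is a local isomorphism at a general point of $E\cap U$. Then $f=\pi\circ x$ is finite-to-one there, and $E$ is not exceptional.

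Now let $g\ne1$. In eigencoordinates, the functions $y_j=t^{-\alpha_j}x_j$ are single-valued. They are $O(|t|^{-\alpha_j})$ with $\alpha_j<1$, so they are holomorphic on $U$ by Riemann's extension theorem.

Since $f^*\omega\ne0$, the function $y_1$ is not identically zero. After moving $P$ along $E$ and shrinking $U$, we have $y_1=t^mu$ with $m\ge0$ and $u$ a unit. Replace $t$ by $tu^{1/(\alpha_1+m)}$. This is another local equation for $E$, and the change multiplies each $y_j$ by a unit. We now have
$$x_1=t^{\alpha_1+m}\qquad\text{and}\qquad x_j=t^{\alpha_j}y_j\quad\text{for }j\ge2.$$
By (1),
$$a_E=(\operatorname{age}g-1)+m+\operatorname{ord}_E(dt\wedge dy_2\wedge\dots\wedge dy_n).$$
All three terms are $\ge0$, so $a_E\ge0$.

If $a_E=0$, all three terms vanish. That is, $g$ is junior, $m=0$, and $t,y_2,\dots,y_n$ are local coordinates at a general point of $E\cap U$. In these coordinates, an invariant polynomial $F=\sum c_kx^k$ pulls back to
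$$\sum c_k\,t^{\alpha\cdot k}\,y_2^{k_2}\cdots y_n^{k_n}.\tag{2}$$
Because $\alpha_1>0$, distinct $k$ give distinct monomials, so nothing cancels. The order of (2) along $t=0$ is therefore $v_g(F)$. Q.E.D.

### 2.4. From a junior element to a divisor

**Lemma.** *Let $g$ be junior and $f\colon Y\to X$ a resolution. Then $Y$ contains a crepant divisor $E_g$ with monodromy $g$ and $f(E_g)=\pi(\operatorname{Fix}g)$.*

*Proof.* Define
$$\varphi_g\colon\mathbb C^n\to X,\qquad(t,y_2,\dots,y_n)\mapsto\pi\bigl(t^{\alpha_1},\,t^{\alpha_2}y_2,\,\dots,\,t^{\alpha_n}y_n\bigr).$$
This is a dominant morphism, because it pulls a nonzero invariant $F$ back to the nonzero polynomial (2). Since $\sum\alpha_j=1$, formula (1) gives
$$\varphi_g^*\omega=\alpha_1\,dt\wedge dy_2\wedge\dots\wedge dy_n.$$

Consider the rational map $\sigma=f^{-1}\circ\varphi_g$ from $\mathbb C^n$ to $Y$. Since $f$ is proper, the valuative criterion shows that $\sigma$ is regular at a general point $Q$ of the hyperplane $H=\{t=0\}$.

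By Lemma 2.3, $f^*\omega$ has no poles on $Y$. In local coordinates near $\sigma(Q)$, it thus has the form $h\,dz_1\wedge\dots\wedge dz_n$ with $h$ holomorphic. Pulling back by $\sigma$, we get
$$(h\circ\sigma)\cdot\operatorname{Jac}\sigma=\alpha_1\ne0.$$
Both factors are holomorphic at $Q$, so neither vanishes there. In other words, $\sigma$ is a local isomorphism at $Q$, and $f^*\omega$ is nonzero at $\sigma(Q)$.

It follows that the closure $E_g$ of $\sigma(H)$ is a prime divisor of discrepancy 0. Its image in $X$ is $\varphi_g(H)=\pi(\operatorname{Fix}g)$, so it is exceptional.

Finally, for general $Q$, the map $\sigma$ makes $t,y_2,\dots,y_n$ into local coordinates on $Y$, in which $E_g=\{t=0\}$ and $f=\varphi_g$. The lift $(t^{\alpha_1},t^{\alpha_2}y_2,\dots,t^{\alpha_n}y_n)$ of $f$ has monodromy $g$. Q.E.D.

### 2.5. Proof of Theorem 1.2

Fix any resolution $Y$. For $g$ junior, Lemma 2.3 applied to $E_g$ shows that $v_g=v_{E_g}$ is a crepant valuation, and that it depends only on the conjugacy class of $g$. By the same lemma, every crepant valuation is of this form.

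A prime divisor of $Y$ is determined by its valuation, so the $E_g$ are all the crepant divisors of $Y$. If $v_g=v_{g'}$, then $E_g=E_{g'}$, and taking monodromy shows that $g$ and $g'$ are conjugate. Q.E.D.

### 2.6. Proof of Corollary 1.3

This is a variant of [Ito–Reid], 2.9–2.10. We may assume $G\ne1$. The exceptional divisors of a minimal model $Y$ are crepant. Conversely, a crepant divisor on a resolution of $Y$ has discrepancy 0 over $Y$, so it is not contracted, since $Y$ is terminal. This gives the bijection.

We now work in the analytic topology. Canonical singularities are rational ([Kollár–Mori], Theorem 5.22) and $X$ is Stein. Hence $H^i(Y,\mathcal O_Y)=0$ for $i>0$, and $H^2(Y,\mathbb Z)=\operatorname{Pic}Y$.

Every line bundle on $Y$ has a nonzero section, by Grauert's theorem and Cartan's Theorem A; let $D$ be its divisor. The pullback of $f_*D$ to $\mathbb C^n$ is principal, so taking the norm shows that $|G|f_*D$ is principal. Thus $|G|D$ is linearly equivalent to an exceptional divisor. A principal exceptional divisor is zero, since a meromorphic function on $X$ with no zeros or poles in codimension 1 is a unit. So the $E_g$, which are $\mathbb Q$-Cartier, form a basis of $H^2(Y,\mathbb Q)$.

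Let $n=3$, and put $Z=X\setminus X^\circ$ and $W=f^{-1}(Z)$. No divisor is contracted over the nonsingular variety $X^\circ$, so $f$ is an isomorphism there. Both $X$ and $Z$ are cones, so $H^*(Y,W)=H^*(X,Z)=0$.

Hence $H_4(Y,\mathbb Q)=H_4(W,\mathbb Q)$, which has the compact surfaces in $W$ as a basis. These are the $E_g$ with $\operatorname{Fix}g=\{0\}$. Since
$$\operatorname{age}g+\operatorname{age}g^{-1}=\operatorname{codim}\operatorname{Fix}g,$$
the junior elements with this property are exactly the inverses of the elements of age 2. Q.E.D.

## 3. Examples

**Example 1** (Cyclic group, singularity $A_{r-1}$). Here $X$ is the surface $uv=w^r$, with $(u,v,w)=(x_1^r,x_2^r,x_1x_2)$. The junior elements have $\alpha=(k/r,1-k/r)$ with $0<k<r$, and
$$\varphi_g(t,y)=(t^k,\;t^{r-k}y^r,\;ty).$$
On the $k$th exceptional curve of the minimal resolution, use the chart with coordinates $x_1^{r-k+1}/x_2^{k-1}$ and $x_2^k/x_1^{r-k}$. In this chart,
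$$\sigma(t,y)=(ty^{1-k},\;y^k),$$
which has Jacobian $k$. Note that $\sigma$ has degree $k$, and that for $k>1$ it is not regular at the origin. The proof only needs a local isomorphism at a general point of $t=0$.

**Example 2** (Quaternion group, singularity $D_4$). The invariants
$$p=x_1^4+x_2^4,\qquad q=x_1^2x_2^2,\qquad s=x_1x_2(x_1^4-x_2^4)$$
satisfy $s^2=q(p^2-4q^2)$. For $g=-1$ we get
$$\varphi_g(t,y)=\bigl(t^2(1+y^4),\;t^2y^2,\;t^3y(1-y^4)\bigr).$$
So $p,q,s$ vanish to orders $2,2,3$ along $E_g$, which is the central curve of the $D_4$ configuration. For $g=\operatorname{diag}(i,-i)$ we get
$$\varphi_g(t,y)=\bigl(t+t^3y^4,\;t^2y^2,\;t^2y(1-t^2y^4)\bigr),$$
with orders $1,2,2$. This is one of the three end curves. The other two come from the other two classes of order 4, with $p\pm2q$ in the role of $q$.

## 4. Discussion

**4.1. Earlier proofs.** Ito and Reid construct $v_g$ from a weighted blowup of $\mathbb C^n$. They compute its stabiliser and ramification groups in order to find its discrepancy, and use the Galois theory of valuations for injectivity. For surjectivity they pass to the cyclic ramification group and use a toric resolution. The account in [Reid], §2, follows the same plan.

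The closest later treatment that I know is [Kaledin], §§1–2, written for symplectic quotients. Its extremal lemma for monomial valuations, proved by induction on the degree of a polynomial, can replace the toric resolution. That route still requires extending valuations to $\mathbb C(x_1,\dots,x_n)$, the theory of inertia groups, and a determination of the inertia group of the monomial valuation. Motivic integration ([Batyrev], [Denef–Loeser]) gives all the Betti numbers of a crepant resolution, but needs much more machinery.

In the present proof, the construction of the divisor, its discrepancy and the injectivity all come from the one equation $(h\circ\sigma)\operatorname{Jac}\sigma=\alpha_1$. The other elements of $G$ play no part in it. The extremal lemma is replaced by the observation that nothing cancels in (2).

**4.2. Resolution of singularities is not essential.** The bijection with valuations can be proved without knowing that a resolution exists. Through $\varphi_g$, the field $\mathbb C(t,y_2,\dots,y_n)$ is a finite extension of $\mathbb C(X)$. The residue fields of $\operatorname{ord}_t$ then also form a finite extension. So there are $n-1$ functions in $\mathbb C(X)$ whose restrictions to $H$ are algebraically independent.

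Choose such functions for each junior $g$, and let $Y$ be the normalised graph of the rational map that they define from $X$ to a product of projective lines. Then $Y$ is proper over $X$, and each $\sigma(H)$ is dense in a divisor. So $\sigma(Q)$ is a nonsingular point of $Y$ for general $Q\in H$, which is all that 2.4 and 2.5 require.

**4.3. Higher age.** If $\operatorname{age}g\ge2$, then $\varphi_g^*\omega$ vanishes to order $\operatorname{age}g-1$ along $H$, and nothing forces $\sigma$ to be a local isomorphism there. For instance, on a crepant resolution $\operatorname{Jac}\sigma$ vanishes along $H$ to exactly this order. The argument of 2.4 is therefore special to junior elements.
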